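\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}

\title{A short construction of the pivotal measure\\ for critical planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Garban, Pete and Schramm on critical site percolation on the triangular lattice. The normalized counting measure on the pivotal sites of a quad converges, the limit is determined by the percolation scaling limit, and it transforms with exponent $3/4$ under conformal maps.

The coupling of conditioned configurations, and the strong separation lemma behind it, are replaced by a cancellation in a $2\times2$ determinant. The limit appears as the renormalized area of the set of points close to both extremal crossings of the quad. Measurability and covariance are read off from this formula.
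\end{abstract}

\tableofcontents

\section{Introduction}

A site of a percolation configuration is {\bf pivotal} for the crossing of a quad if changing its color changes whether the quad is crossed. The number of pivotal sites sets the speed at which crossings respond to noise or to a change of density. It is a microscopic quantity, so nothing obvious guarantees that it can be recovered from a scaling limit which records only macroscopic crossings. Garban, Pete and Schramm \cite{GPS} showed that it can. Their {\bf pivotal measure} underlies the scaling limits of dynamical and near-critical percolation \cite{GPS2} and the Cardy embedding of random triangulations \cite{HS}.

We first recall how the measure has been constructed so far, and then state the results and describe the new proof.

\subsection{Earlier constructions}

The proof in \cite{GPS} compares, in $L^2$, the number of pivotal sites with the number of small boxes having four arms. Its engine is a coupling of two configurations conditioned on four-arm events. Since the coupling must succeed from arbitrarily bad boundary data, it needs a {\bf strong separation lemma} for interfaces, which goes back to Damron and Sapozhnikov \cite{DS}. Further arguments show that arm events are measurable in the scaling limit, and handle the distortion of the grid of boxes by a conformal map. Holden, Li and Sun \cite{HLS} used the same scheme to identify the limit with a Minkowski content. Du, Gao, Li and Zhuang \cite{DGLZ} combined such couplings with a rate of convergence to $\mathrm{SLE}_6$ to get sharp arm asymptotics.

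An older way to forget boundary data is to write an arm probability as a product of positive matrices and apply Hopf's contraction inequality. Kesten \cite{K86} built the incipient infinite cluster like this; see also \cite{BS}. That method asks for uniform bounds on the cross-ratios of the matrix entries, which are not at hand for four arms, since interfaces may land very close together. For Voronoi percolation, the preprint \cite{OAI} obtains a rank-one approximation for the passage of four interfaces through a long annulus from a continuum calculation with annulus SLE.

\subsection{Results and methods}

Let $\omega_\eta$ be critical site percolation on the triangular lattice $\eta\mathbb T$ of mesh $\eta$. Let $\omega$ be its scaling limit in the quad-crossing space $\mathcal H_\Omega$ of an open set $\Omega$ (Subsection~\ref{ss.quad}). Write $\alpha_4^\eta(\eta,1)$ for the probability of four alternating arms from the site $0$ to the boundary of the square $S=[-1,1]^2$. For a quad $Q\subset\Omega$ with piecewise smooth boundary, set
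\[
\mu^Q_\eta=\frac{\eta^2}{\alpha_4^\eta(\eta,1)}\sum_{x\text{ pivotal for }Q}\delta_x .
\]
We prove the following two statements, which are Theorems 1.1 and 1.2 of \cite{GPS}.

\begin{theorem}[{\bf Convergence}]\label{t.conv}
There is a finite measure $\mu^Q=\mu^Q(\omega)$ on $Q$, depending measurably on $\omega$, such that $(\omega_\eta,\mu^Q_\eta)$ converges in law to $(\omega,\mu^Q)$ as $\eta\to0$. The first coordinate has the quad-crossing topology and the second has the topology of weak convergence.
\end{theorem}

\begin{theorem}[{\bf Covariance}]\label{t.cov}
Let $f:\Omega\to\widetilde\Omega$ be a conformal isomorphism, with $\overline Q\subset\Omega$. Almost surely, for all Borel sets $B\subset Q$,
\[
\mu^{f(Q)}(f(\omega))\big(f(B)\big)=\int_B|f'|^{3/4}\,d\mu^Q(\omega).
\]
\end{theorem}

The proof also gives a formula. Let $\mathcal N^Q_\eps$ be the set of points within distance $\eps$ of both {\bf extremal crossings} of $Q$ in $\omega$; when $Q$ is crossed, these are the lowest and the highest crossing. There is a deterministic function $a$, independent of $Q$, such that for every continuous $\varphi$ compactly supported in the interior of $Q$,
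\begin{equation}\label{e.formula}
\mu^Q(\varphi)=\lim_{\eps\to0}\frac1{\sqrt3\,a(\eps)}\int_{\mathcal N^Q_\eps}\varphi(z)\,d^2z\qquad\text{in }L^2 .
\end{equation}
Here and below, $\eps$ avoids a countable set of exceptional values.

The main step is to show that the outside world cannot distinguish a pivotal site from a small pivotal disc, apart from a constant factor. This says that a certain $2\times2$ determinant of probabilities is small. We write its entries as products of nonnegative kernels, so that the determinant is obtained by propagating an {\bf antisymmetric} function of two independent configurations from scale to scale. On well-separated interfaces each kernel is bounded below by a constant, and this constant part annihilates antisymmetric functions. It is therefore enough that most scales be well separated on average, which is immediate from quasi-multiplicativity. We never have to recover from bad boundary data, and no conditioned measures are coupled.

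The second simplification is that closing a disc destroys all open crossings exactly when both extremal crossings meet it. So only two curves need to be identified in the limit, and no arm events. Theorem~\ref{t.cov} then follows from (\ref{e.formula}) by a change of variables.

Several ideas are borrowed. The $L^2$ comparison, the faces of an annulus with the single bit of information that passes through them, and the Ces\`aro argument in Lemma~\ref{l.ratio} come from \cite{GPS}. The product of kernels follows \cite{K86}, and subtracting a constant from a kernel is Doeblin's device for Markov chains. The use of neighborhood areas is as in \cite{HLS}. The six-arm argument in Lemma~\ref{l.ext} is classical; compare \cite{ADA,Sm,CN}. The results we quote are all listed in Subsections~\ref{ss.arms} and~\ref{ss.quad}. We do not treat the other measures constructed in \cite{GPS}, and we do not obtain the polynomial rate that their coupling provides.

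\section{Arms, quads and extremal crossings}

\subsection{Notation and arm estimates}\label{ss.arms}

Sites are identified with hexagons, and neighboring sites are at distance $\eta$. For a site $x$, let $B_r(x)$ be the set of sites within distance $r$ of $x$. Put $B_r=B_r(0)$, so that $B_0=\{0\}$, and $A(r,R)=B_R\setminus B_r$. An {\bf arm} is a monochromatic path. Let $\alpha_4(r,R)$ be the probability that four alternating arms cross $A(r,R)$. For $j=5,6$, let $\alpha_j(r,R)$ be the probability that $j$ disjoint arms, not all of one color, cross it.

The following facts hold uniformly in $\eta$, with radii smaller than a fixed multiple of $\eta$ read as that multiple. See \cite{N} for an account of (A1)--(A4).

\begin{itemize}
\item[(A1)] (Russo--Seymour--Welsh.) A tube whose ratio of length to width is bounded is crossed lengthwise, in either color, with probability bounded below. An arm crosses $A(r,R)$ with probability at most $C(r/R)^c$.
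\item[(A2)] (Quasi-multiplicativity \cite{K87}.) For $r_1\le r_2\le r_3$, we have $\alpha_4(r_1,r_2)\,\alpha_4(r_2,r_3)\asymp\alpha_4(r_1,r_3)$.
\item[(A3)] (Exponents \cite{SW}.) For $j=4,5,6$, we have $\alpha_j(r,R)=(r/R)^{(j^2-1)/12+o(1)}$ as $r/R\to0$.
\item[(A4)] In a half-plane, three disjoint arms of any colors go from distance $r$ to distance $R$ of a boundary point with probability at most $(r/R)^{2+o(1)}$.
\item[(A5)] (Tightness \cite{AB}.) If a simple arm in a fixed bounded region is chosen from each $\omega_\eta$, the resulting random curves are tight for the uniform distance modulo reparametrization.
\end{itemize}

A boundary is piecewise smooth if it consists of finitely many $C^1$ arcs. Quads are discretized in any of the usual ways, so that a site is pivotal exactly when it has four alternating arms to the four sides. An {\bf interface} in a set of sites is a maximal path of edges, each separating an open hexagon of the set from a closed one. The interfaces that cross an annulus cut it into {\bf sectors}, alternately open and closed.

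All boundary effects will be handled by one standard lemma.

\begin{lemma}\label{l.bdry}
Let $D$ be a bounded domain with piecewise smooth boundary, and let $t>0$. The probability of each of the following events tends to $0$ as $\eta\to0$ and then $\delta\to0$.
\begin{itemize}
\item[(a)] For some $p\in\partial D$, three disjoint arms in $D$ go from distance $\delta$ to distance $t$ of $p$.
\item[(b)] ($D$ doubly connected.) Two interfaces crossing $D$ have endpoints within $\delta$ of each other.
\item[(c)] ($D$ a quad.) Some pivotal site is within $\delta$ of $\partial D$.
\end{itemize}
\end{lemma}

\begin{proof}
By (A1), we may discard small fixed neighborhoods of the non-smooth points and the marked points. Fix a large $L$. For any remaining $p$ and all small $r$, the part of $D$ within distance $Lr$ of $p$ lies in a half-plane whose boundary passes within $r$ of $p$. Multiplying (A4) over consecutive annuli of ratio $L$ bounds the probability of three arms at $p$ by $O(\delta^{3/2})$. Since $O(1/\delta)$ discs of radius $\delta$ cover $\partial D$, (a) follows.

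In (b), the two interfaces cut a fixed neighborhood of their endpoints in $D$ into three regions, each containing an arm. In (c), three of the four sides are at distance bounded below from the site, and it has arms to them. So both cases reduce to (a).
\end{proof}

\subsection{The quad-crossing limit}\label{ss.quad}

A quad in $\Omega$ is a homeomorphism $Q$ from $[0,1]^2$ into $\Omega$; we use the same letter for its image. A configuration is encoded by the set of quads that have an open left-right crossing. Schramm and Smirnov \cite{SS} place these sets in a compact metrizable space $\mathcal H_\Omega$, in which each crossing event $\{Q\in\omega\}$ is closed. We use two facts.

\begin{itemize}
\item[(S1)] $\omega_\eta$ converges in law to a limit $\omega$. If $f$ is conformal, then $f(\omega)=\{f\circ Q:Q\in\omega\}$ has the law of the limit in the image domain. This is the form of the results of \cite{Sm,CN} in which the two theorems are stated; see \cite[Section 2.3]{GPS}.
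\item[(S2)] For every quad $Q$, the topological boundary of the event $\{Q\in\omega\}$ has probability zero \cite[Lemma 5.1]{SS}.
\end{itemize}

We let $\eta\to0$ along an arbitrary sequence and couple the configurations so that $\omega_\eta\to\omega$ almost surely. By (S2), the crossing indicator of any fixed quad then converges almost surely, however the quad is discretized.

\subsection{The limit of the extremal crossings}

If $Q$ is crossed in $\omega_\eta$, let $\ell_\eta$ and $u_\eta$ be its lowest and highest open left-right crossings. Otherwise, let them be its leftmost and rightmost closed top-bottom crossings.

\begin{lemma}\label{l.ext}
Let $Q$ have piecewise smooth boundary. There are compact sets $\ell^Q(\omega)$ and $u^Q(\omega)$, measurable in $\omega$, to which $\ell_\eta$ and $u_\eta$ converge in probability in the Hausdorff metric. If $f$ is conformal near $Q$, then almost surely $\ell^{f(Q)}(f(\omega))=f(\ell^Q(\omega))$, and likewise for $u$.
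\end{lemma}

\begin{proof}
We treat the lowest crossing, on the event that $Q$ is crossed. The other three cases are symmetric, since a quad has a closed top-bottom crossing exactly when it has no open left-right one. By (A5), $(\omega_\eta,\ell_\eta)$ has subsequential limits $(\omega,\ell)$ with $\ell$ a curve. Realize one of them as an almost sure limit. By (A1), $\ell$ avoids the four marked points.

{\it The curve $\ell$ is simple.} Suppose it has a double point inside $Q$. Then, for some $t>0$, every $\delta>0$ and all small $\eta$, the path $\ell_\eta$ crosses an annulus of radii $\delta$ and $t$ four times. This gives four disjoint open arms. The interface bounding the closed cluster of the bottom side passes along the sites of $\ell_\eta$ in order, so it too crosses the annulus four times. This gives two disjoint closed arms. For fixed $t$, the probability of six such arms anywhere in $Q$ is $O(\delta^{-2}\alpha_6(2\delta,t/2))$, which tends to $0$ by (A3). A double point on $\partial Q$ would give three open arms there, contrary to Lemma~\ref{l.bdry}(a).

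{\it Apart from its endpoints, $\ell$ avoids the left, top and right sides.} Each site of $\ell_\eta$ has a closed arm to the bottom. A visit to one of these sides would thus give two open arms and a closed one, again contrary to Lemma~\ref{l.bdry}(a).

{\it The curve $\ell$ is determined by $\omega$.} By the above, the region $W$ over $\ell$ is a Jordan domain whose boundary contains the top side. Consider simple polygons in $[0,1]^2$ with rational vertices that meet $\partial[0,1]^2$ exactly in a segment inside the top side. Call the image under $Q$ of the interior of such a polygon a {\bf notch}. Cutting a notch $V$ out of $Q$ leaves a quad $Q_V$ with the same marked points.

Every point of $W$ lies in a notch $V$ whose closure misses $\ell$. For such a notch, $\ell_\eta$ eventually crosses $Q_V$, so $Q_V\in\omega$. Conversely, if $Q_V\in\omega$, then by (S2) an open crossing eventually passes below $V$. Then $\ell$ misses $V$, so $V\subset W$. Hence, almost surely,
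\[
W=\bigcup\{V: Q_V\in\omega\}.
\]
The curve $\ell$ is the closure of the part of $\partial W$ that is off the left, top and right sides. This defines $\ell^Q(\omega)$, by a rule that commutes with $f$.

Finally, in our original coupling the family $(\omega,\ell^Q(\omega),\omega_\eta,\ell_\eta)$ is tight, and in every limit the second and fourth coordinates agree as sets. This is convergence in probability.
\end{proof}

\section{Cancellation argument}

For a set $D$ of sites, let the {\bf wiring} $\Pi_D$ record which pairs of boundary sites of $D$ are joined by an open path in $D$. A function of the configuration is {\bf exterior} to $B_R$ if it is determined by $\Pi_{B_R}$ and the colors outside $B_R$. Examples are the crossing indicator of a quad that contains $B_R$ in its interior, and $\Pi_S$ when $R<1$. For any function $F$, put
\[
\xi^F_r=\1\{\text{$F$ changes when all sites of $B_r$ are closed}\}.
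\]
If $F$ is exterior to $B_R$ and $\xi^F_r=1$, then two distinct open clusters of $A(r,R)$ cross that annulus. Thus
\begin{equation}\label{e.four}
\xi_r^F=1\quad\Longrightarrow\quad\text{four alternating arms cross }A(r,R).
\end{equation}

Our normalization is $a_\eta(r)=\E\,\xi_r^{\Pi_S}$. It satisfies
\begin{equation}\label{e.a}
a_\eta(0)=\tfrac12\alpha_4^\eta(\eta,1),\qquad a_\eta(r)\asymp\alpha_4(r,1)\quad(0\le r\le\tfrac12).
\end{equation}
Indeed, closing $0$ changes $\Pi_S$ exactly when $0$ is open and has four alternating arms to $\partial S$. For general $r$, the upper bound follows from (\ref{e.four}). For the lower bound, suppose that at least four interfaces cross $S\setminus B_r$. Follow one of them inwards until it comes out along another. These two cannot border both the same open sector and the same closed sector. So two distinct crossing clusters of one color are joined through $B_r$. By symmetry, this happens for the open color with at least half of the probability, and then $\xi_r^{\Pi_S}=1$.

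\begin{proposition}[Comparison of a site and a disc]\label{p.main}
For each $R\in(0,\frac12)$ there is a function $e_R(\eta,\eps)$ with $\lim_{\eps\to0}\limsup_{\eta\to0}e_R(\eta,\eps)=0$ and the following property. Let $F$ and $Z$ be exterior to $B_R$, and let $0\le Z\le\bar Z$, where $\bar Z$ depends only on sites outside $B_R$. Then
\[
\left|\frac{\E[\xi^F_0Z]}{a_\eta(0)}-\frac{\E[\xi^F_\eps Z]}{a_\eta(\eps)}\right|\le e_R(\eta,\eps)\,\E\bar Z .
\]
\end{proposition}

\subsection{Gates}

Call an annulus a {\bf gate} if exactly four interfaces cross it and each sector contains a hexagon touching both interfaces of that sector. The hexagons of a sector that touch at least one of its two interfaces then form a connected monochromatic set crossing the annulus, which we call a {\bf face}. The four faces together surround the hole of the annulus. The component of their complement that contains the hole is the {\bf inside} of the gate. We record three properties.

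\medskip\noindent
(G1) {\it If four alternating arms cross an annulus that is not a gate, then five disjoint arms cross it.} Either there are at least six crossing interfaces, or some sector has disjoint chains of hexagons along its two interfaces.

\medskip\noindent
(G2) {\it Given that an annulus is a gate with specified faces, all other sites are independent and unbiased.} The colors of the faces force the four interfaces. No further interface can cross, because each sector is blocked by a hexagon touching both its sides.

\medskip\noindent
(G3) {\it The inside of a gate acts as a single site.} Let $U=1$ if the two open faces are joined by an open path through the inside, and $U=0$ otherwise. By duality, $U=0$ exactly when the closed faces are joined through the inside. An open path can enter and leave the inside only through the open faces, and each of these is connected. So open connections between sites that are not inside depend on the inside only through $U$.

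\medskip
Now take two gates in disjoint concentric annuli, with bits $U$ for the smaller and $U'$ for the larger. Call them {\bf linked} if their faces are joined in pairs by four disjoint arms, of the matching colors, in the region between them. By (G3), the usual description of a pivotal site applies: $U'=U$ if the gates are linked, and otherwise $U'$ does not depend on the inside of the smaller gate.

\begin{lemma}\label{l.glue}
For every small $\rho>0$ there is $c_\rho\in(0,1)$ such that the following holds when $r/\eta$ is large enough. Consider gates $A(r',r/2)$ and $A(r,r'')$, where $r'\le r/4$ and $r''\ge2r$. Suppose that on each of the circles of radii $r/2$ and $r$, the four interface endpoints are at mutual distance at least $\rho r$. Then, given the faces, the gates are linked with probability at least $c_\rho$.
\end{lemma}

\begin{proof}
Number the faces $\theta_i$ of the smaller gate and the endpoints $y_i$ on its outer circle counterclockwise, so that the sector of $\theta_i$ meets this circle in the arc $(y_i,y_{i+1})$. Define $\theta'_i$ and $y'_i$ in the same way for the larger gate and its inner circle, with $\theta_1$ and $\theta_1'$ both open.

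Draw a tube across $A(r/2,r)$ from just after $y_i$ to just after $y_i'$. At each end, continue it into the gate by a half-turn around $y_i$, respectively $y_i'$, at distance about $\rho r/10$. By interpolating angles linearly, we can make the four tubes disjoint, with width of order $\rho r$ and length $O(r)$.

Give the hexagons of the faces fresh independent colors. By (G2) and (A1), with probability at least $c_\rho$ the $i$th tube is crossed lengthwise in the color of $\theta_i$, for all four $i$. Such a crossing must cut the interfaces ending at $y_i$ and $y'_i$. It therefore contains a piece that runs from a face of one gate to a face of the other and meets no face in between. This piece enters the gates through the sectors of $\theta_i$ and $\theta_i'$, and it cannot change sector without meeting a face. So it joins $\theta_i$ to $\theta'_i$, using no recolored site between them.
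\end{proof}

If the separation hypothesis of this lemma fails, then two interfaces crossing $A(r/4,r/2)$, or two crossing $A(r,2r)$, end within $\rho r$ of each other. By Lemma~\ref{l.bdry}(b) and scaling, for large $r/\eta$ the unconditional probability of this last event is at most some $h(\rho)$, where $h(\rho)\to0$ as $\rho\to0$.

\subsection{Proof of Proposition~\ref{p.main}}

Fix a small $\rho$ and an integer $N\ge1$. Set
\[
r_j=\eps\,(R/\eps)^{j/(N+1)},\qquad A_j=A(r_j,r_{j+1}/2)\quad(0\le j\le N).
\]
We take $\eps$ so small that $r_{j+1}\ge8r_j$, and then $\eta$ small. Constants $C$ may depend on $R$, but not on $\rho$, $N$, $\eps$, $\eta$, $F$ or $Z$.

Put $w=\alpha_4(\eps,R)$, $m_0=\alpha_4(0,\eps)$ and $m_\eps=1$. For $r\in\{0,\eps\}$, let
\[
T_r=\E[\xi_r^FZ],\qquad T'_r=a_\eta(r).
\]
By (\ref{e.four}), (\ref{e.a}) and (A2), we have $T_r\le m_rw\,\E\bar Z$ and $m_rw/C\le T'_r\le m_rw$. It therefore suffices to show that the determinant
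\[
\Delta=T_0T'_\eps-T_\eps T'_0
\]
is small compared with $m_0w^2\,\E\bar Z$. Note that $T'_r$ is the special case of $T_r$ with $F=\Pi_S$ and $Z=\bar Z=1$.

\medskip\noindent{\bf Step 1: all the $A_j$ are gates.}
Let $\tilde T_r$ and $\tilde T'_r$ be the same expectations restricted to the event that every $A_j$ is a gate, and let $\tilde\Delta$ be their determinant. By (\ref{e.four}), (G1) and independence,
\[
0\le T_r-\tilde T_r\le m_r\,\E\bar Z\sum_{j=0}^N\alpha_4(\eps,r_j)\,\alpha_5(r_j,r_{j+1}/2)\,\alpha_4(r_{j+1}/2,R).
\]
By (A2) and (A3), each summand is at most $Cw\,(r_j/r_{j+1})^{1/2}$. The same bound applies to $T'_r$, so
\begin{equation}\label{e.step1}
|\Delta-\tilde\Delta|\le C(N+1)(\eps/R)^{1/(2N+2)}\;m_0w^2\,\E\bar Z .
\end{equation}

\medskip\noindent{\bf Step 2: a product formula.}
Suppose all the $A_j$ are gates, with bits $U_j$. By (G3), $F$ and $Z$ see the inside of $A_N$ only through $U_N$. Write $F^1,Z^1$ for their values when $U_N=1$, and $F^0$ for the value of $F$ when $U_N=0$. Closing $B_r$ changes $F$ exactly when three things happen: it turns $U_0$ from $1$ to $0$, all consecutive gates are linked, and $F^1\ne F^0$. In that case $Z=Z^1$.

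Given the faces, the inside of $A_0$, the regions between consecutive gates, and the sites beyond the faces of $A_N$ are independent, by (G2). Let $\pi_j(g)$ be the probability that $A_j$ is a gate with faces $g$. Then
\begin{equation}\label{e.prod}
\tilde T_r=\sum_{g_0,\dots,g_N}I_r(g_0)\,M_1(g_0,g_1)\cdots M_N(g_{N-1},g_N)\,O(g_N)\prod_{j=0}^N\pi_j(g_j),
\end{equation}
where, conditionally on the faces,
\begin{itemize}
\item $I_r$ is the probability that closing $B_r$ changes $U_0$, and $I_r\le m_r$ by (\ref{e.four});
\item $M_j\in[0,1]$ is the probability that $A_{j-1}$ and $A_j$ are linked;
\item $O$ is the expectation of $Z^1\1\{F^1\ne F^0\}$, and $0\le O\le\E\bar Z$.
\end{itemize}
The same formula gives $\tilde T'_r$, with $O$ replaced by a function $O'$ with values in $[0,1]$.

\medskip\noindent{\bf Step 3: the cancellation.}
Define functions on pairs of face configurations by
\begin{align*}
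\Phi_0(g,g')&=I_0(g)I_\eps(g')-I_\eps(g)I_0(g'),\\
\Phi_j(k,k')&=\sum_{g,g'}\Phi_{j-1}(g,g')\,M_j(g,k)M_j(g',k')\,\pi_{j-1}(g)\pi_{j-1}(g').
\end{align*}
Then $|\Phi_0|\le m_0$, every $\Phi_j$ is antisymmetric, and (\ref{e.prod}) gives
\[
\tilde\Delta=\sum_{k,k'}\Phi_N(k,k')\,O(k)O'(k')\,\pi_N(k)\pi_N(k').
\]

Let $\sigma_j=\sigma_j(g,g',k,k')$ be the indicator that each of $g,g'$ has $\rho r_j$-separated endpoints on its outer circle, and each of $k,k'$ has $\rho r_j$-separated endpoints on its inner circle. It is symmetric in $g$ and $g'$, so
\[
\sum_{g,g'}\Phi_{j-1}(g,g')\,\sigma_j\,\pi_{j-1}(g)\pi_{j-1}(g')=0 .
\]
We may thus subtract $c_\rho^2\sigma_j$ from the kernel in the definition of $\Phi_j$ without changing $\Phi_j$. Lemma~\ref{l.glue} and the bound $M_j\le1$ give
\[
0\le M_j(g,k)M_j(g',k')-c_\rho^2\sigma_j\le(1-c_\rho^2)^{\sigma_j}\,M_j(g,k)M_j(g',k').
\]
Subtract at every $j$, and only then take absolute values. The result is
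\begin{equation}\label{e.step3}
|\tilde\Delta|\le m_0\,\E\bar Z\cdot\E\Big[\1_{\mathcal L}\1_{\mathcal L'}\,(1-c_\rho^2)^{\sigma_1+\dots+\sigma_N}\Big].
\end{equation}
The last expectation is over two independent unconditioned configurations. The events $\mathcal L$ and $\mathcal L'$ say that, in the first and in the second respectively, all the $A_j$ are gates and consecutive ones are linked.

\medskip\noindent{\bf Step 4: most scales are separated.}
On $\mathcal L$, four alternating arms cross $A(\eps,R/2)$, so $\P[\mathcal L]\le Cw$. A failure of separation at scale $j$ implies an event in $A(r_j/4,2r_j)$ of probability at most $h(\rho)$. This event is independent of the arms in $A(\eps,r_j/4)$ and $A(2r_j,R/2)$. By (A2),
\[
\P[\mathcal L\cap\mathcal L'\cap\{\sigma_j=0\}]\le Ch(\rho)\,w^2 .
\]
Distinguishing whether at least half of the $\sigma_j$ equal $1$, we have
\[
(1-c_\rho^2)^{\sigma_1+\dots+\sigma_N}\le(1-c_\rho^2)^{N/2}+\frac2N\sum_{j=1}^N(1-\sigma_j).
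\]
Together with (\ref{e.step1}) and (\ref{e.step3}), this yields
\[
|\Delta|\le C\Big((N+1)(\eps/R)^{1/(2N+2)}+(1-c_\rho^2)^{N/2}+h(\rho)\Big)\,m_0w^2\,\E\bar Z .
\]
Let $\eta\to0$, then $\eps\to0$, then $N\to\infty$, and finally $\rho\to0$. \qed

\section{The pivotal measure}

Fix a quad $Q$ with piecewise smooth boundary. For a disc $B_r(x)$ in its interior, let $\xi_{x,r}$ be the indicator that $Q$ is crossed, but is no longer crossed once $B_r(x)$ is closed. In particular, $\xi_{x,0}$ indicates that $x$ is open and pivotal. If an open crossing avoids the disc, it passes either below it, and then so does the lowest crossing, or above it, and then so does the highest. Hence
\begin{equation}\label{e.disc}
\xi_{x,r}=\1\{Q\text{ is crossed, and both $\ell_\eta$ and $u_\eta$ meet }B_r(x)\}.
\end{equation}

\subsection{The $L^2$-approximation}

Let $\varphi$ be continuous and compactly supported in the interior of $Q$. For $r\in\{0,\eps\}$, put
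\[
\hat\xi_{x,r}=\frac{\xi_{x,r}}{a_\eta(r)},\qquad X^r_\eta=\frac{\eta^2}2\sum_x\varphi(x)\,\hat\xi_{x,r}.
\]
By (\ref{e.a}), $X_\eta^0=\mu_\eta^Q(\varphi)\,\1\{Q\text{ is crossed}\}$.

\begin{proposition}\label{p.L2}
$\lim_{\eps\to0}\limsup_{\eta\to0}\|X^0_\eta-X^\eps_\eta\|_2=0$.
\end{proposition}

\begin{proof}
Write $\zeta_x=\hat\xi_{x,0}-\hat\xi_{x,\eps}$. We must bound $\eta^4\sum|\E[\zeta_x\zeta_y]|$, the sum being over sites $x,y$ in the support of $\varphi$. Let $d_0\in(0,1)$ be smaller than the distance from this support to $\partial Q$. Fix $d<d_0/4$, and take $\eps<d/10$.

{\it Pairs with $|x-y|<d$.} Let $t=\max(|x-y|,\eta)$. We claim that for $r,r'\in\{0,\eps\}$,
\[
\E[\hat\xi_{x,r}\hat\xi_{y,r'}]\le\frac C{\alpha_4(t,1)}\le Ct^{-4/3},
\]
where $C$ depends only on $d_0$. By symmetry, assume $r\le r'$. If $t\ge10\max(r',\eta)$, then (\ref{e.four}) gives four arms in each of the disjoint annuli
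\[
B_{t/3}(x)\setminus B_r(x),\qquad B_{t/3}(y)\setminus B_{r'}(y),\qquad B_{d_0}(x)\setminus B_{2t}(x),
\]
and the claim follows from (A2) and (\ref{e.a}). Otherwise, use $\xi_{y,r'}\le1$, $\E\hat\xi_{x,r}\le C$ and $\alpha_4(t,1)\le Ca_\eta(r')$. The second inequality of the claim is (A3). So these pairs contribute $O(d^{2/3})$ in total.

{\it Pairs with $|x-y|\ge d$.} Apply Proposition~\ref{p.main} around $x$, with $R=d/3$ and $F$ the crossing indicator of $Q$. Take $Z=\xi_{y,r'}$, which is exterior to $B_R(x)$, and let $\bar Z$ indicate four alternating arms across $B_R(y)\setminus B_{r'}(y)$. Since $\E\bar Z\le C_d\,a_\eta(r')$, we get
\[
|\E[\zeta_x\hat\xi_{y,r'}]|\le C_d\,e_R(\eta,\eps)\qquad\text{for }r'\in\{0,\eps\}.
\]
So these pairs contribute $O_d(e_R(\eta,\eps))$. Let $\eta\to0$, then $\eps\to0$, then $d\to0$.
\end{proof}

\subsection{A ratio limit theorem}

\begin{lemma}\label{l.ratio}
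The limit $a(\eps)=\lim_{\eta\to0}a_\eta(\eps)>0$ exists for all but countably many $\eps\in(0,\frac12)$. For every $\lambda>0$, we have $a(\lambda\eps)/a(\eps)\to\lambda^{5/4}$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Divide $\partial S$ into arcs of length $1/n$. Any two non-adjacent arcs are the left and right sides of a quad with image $S$. Let $a^n_\eta(\eps)\le a_\eta(\eps)$ be the probability that closing $B_\eps$ destroys the crossing of at least one of these quads. By (\ref{e.disc}) and Lemma~\ref{l.ext}, $a_\eta^n(\eps)$ converges as $\eta\to0$, unless $\eps$ is an atom of the distance from $0$ to one of their extremal crossings. Over all $n$, this excludes countably many $\eps$.

If closing $B_\eps$ changes $\Pi_S$, it disconnects two open clusters that cross $S\setminus B_\eps$. For each of them, take the arc containing its clockwise-most site on $\partial S$. Suppose that no two interfaces crossing $S\setminus B_\eps$ end within $3/n$ of each other. Then these two arcs are non-adjacent and meet no common sector, so closing $B_\eps$ destroys the crossing between them. By Lemma~\ref{l.bdry}(b),
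\[
\lim_{n\to\infty}\limsup_{\eta\to0}\,\big(a_\eta(\eps)-a_\eta^n(\eps)\big)=0.
\]
So $a(\eps)$ exists. By (\ref{e.a}) and (A3), it is positive and equals $\eps^{5/4+o(1)}$.

For the ratio, we may assume $\lambda<1$. Apply Proposition~\ref{p.main} with $F=\Pi_{S/\lambda}$ and $Z=1$. By scaling, $\E\xi_r^F=a_{\lambda\eta}(\lambda r)$, so
\[
\lim_{\eps\to0}\limsup_{\eta\to0}\left|\frac{a_{\lambda\eta}(0)}{a_\eta(0)}-\frac{a(\lambda\eps)}{a(\eps)}\right|=0 .
\]
The first ratio does not depend on $\eps$ and the second does not depend on $\eta$. Hence both converge, to a common limit $L$. Choose $\eps_0$ so that no $\lambda^n\eps_0$ is exceptional. Taking Ces\`aro means, $\frac1n\log a(\lambda^n\eps_0)\to\log L$. As $a(\eps)=\eps^{5/4+o(1)}$, this forces $L=\lambda^{5/4}$.
\end{proof}

\subsection{Convergence of the counting measures}

\begin{proof}[Proof of Theorem~\ref{t.conv} and of (\ref{e.formula})]
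Let $\mathcal N_\eps^Q$ be the set of points within distance $\eps$ of both $\ell^Q(\omega)$ and $u^Q(\omega)$. For $\varphi$ as above, put
\begin{align*}
Y_\eta^\eps&=\frac{\eta^2}{2a_\eta(\eps)}\sum_x\varphi(x)\,\1\{\ell_\eta\text{ and }u_\eta\text{ both meet }B_\eps(x)\},\\
Y^\eps&=\frac1{\sqrt3\,a(\eps)}\int_{\mathcal N^Q_\eps}\varphi(z)\,d^2z .
\end{align*}
By (\ref{e.disc}), Proposition~\ref{p.L2} compares $\mu^Q_\eta(\varphi)$ with $Y_\eta^\eps$ on the event that $Q$ is crossed. Exchanging the two colors and the two pairs of sides gives the same comparison on the complementary event. Thus
\begin{equation}\label{e.approx}
\lim_{\eps\to0}\limsup_{\eta\to0}\|\mu_\eta^Q(\varphi)-Y_\eta^\eps\|_2=0 .
\end{equation}

For all but countably many $\eps$, the points at distance exactly $\eps$ from $\ell^Q$ or $u^Q$ almost surely have zero area. The lattice has $2/(\sqrt3\,\eta^2)$ sites per unit area, so Lemmas~\ref{l.ext} and~\ref{l.ratio} give $Y_\eta^\eps\to Y^\eps$ in probability. For fixed $\eps$ these variables are bounded, so the convergence holds in $L^2$. Now (\ref{e.approx}) becomes
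\[
\lim_{\eps\to0}\limsup_{\eta\to0}\|\mu_\eta^Q(\varphi)-Y^\eps\|_2=0 .
\]
Hence $\mu_\eta^Q(\varphi)$ and $Y^\eps$ are both Cauchy in $L^2$ and have the same limit. Since $Y^\eps$ is a function of $\omega$ alone, so is the limit, and it does not depend on the chosen sequence of meshes.

Let $\psi$ be any continuous function on $Q$. By Lemma~\ref{l.bdry}(c), cutting $\psi$ off near $\partial Q$ changes $\mu^Q_\eta(\psi)$ only with small probability. So $\mu_\eta^Q(\psi)$ also converges in probability to a function of $\omega$. Apply this to a countable dense set of functions $\psi$ that includes the constant $1$. By the Riesz representation theorem, $\mu_\eta^Q$ converges weakly, in probability, to a finite measure $\mu^Q(\omega)$, which satisfies (\ref{e.formula}). As $\omega_\eta\to\omega$ in our coupling, the pair converges in law.
\end{proof}

Lemma~\ref{l.bdry}(c) also shows that $\mu^Q(\partial Q)=0$ almost surely.

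\section{Conformal covariance of the limit measure}

\begin{proof}[Proof of Theorem~\ref{t.cov}]
Write $\mu=\mu^Q(\omega)$ and $\tilde\mu=\mu^{f(Q)}(f(\omega))$. By (S1), formula (\ref{e.formula}) applies to both. By Lemma~\ref{l.ext}, $f$ maps the extremal crossings of $Q$ in $\omega$ to those of $f(Q)$ in $f(\omega)$.

Let $\varphi\ge0$ be continuous and compactly supported in the interior of $Q$, and suppose that $0<\lambda_1<|f'|<\lambda_2$ on its support. For small $\eps$, if $z\in\mathcal N^Q_\eps$ lies in this support, then $f(z)\in\mathcal N^{f(Q)}_{\lambda_2\eps}$. Therefore
\[
\int_{\mathcal N^{f(Q)}_{\lambda_2\eps}}\varphi\circ f^{-1}\,d^2z\ \ge\ \lambda_1^2\int_{\mathcal N^Q_\eps}\varphi\,d^2z .
\]
Divide by $\sqrt3\,a(\lambda_2\eps)$ and let $\eps\to0$. By (\ref{e.formula}) and Lemma~\ref{l.ratio}, almost surely
\[
\tilde\mu(\varphi\circ f^{-1})\ge\lambda_1^2\lambda_2^{-5/4}\,\mu(\varphi)\ge(\lambda_1/\lambda_2)^2\int\varphi\,|f'|^{3/4}\,d\mu .
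\]
Splitting $\varphi$ by a fine partition of unity, we can make $\lambda_1/\lambda_2$ as close to $1$ as we like on each piece. Thus
\[
\tilde\mu(\varphi\circ f^{-1})\ge\int\varphi\,|f'|^{3/4}\,d\mu .
\]
The same inequality for $f^{-1}$, with the test function $(\varphi|f'|^{3/4})\circ f^{-1}$, gives the reverse bound. So equality holds almost surely, simultaneously for a countable family of $\varphi$ that determines measures on the interior of $Q$. Neither measure charges the boundary of its quad, and the theorem follows.
\end{proof}

\end{document}
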